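# A short proof of the Lacey–McClain bound for corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a corner-free subset of $\mathbb F_2^n\times\mathbb F_2^n$ has density $O(\log\log n/\log n)$. The proof is the Roth–Meshulam hyperplane iteration, with the density of the set replaced by its norm as a bilinear form on $L^p\times L^p$, for $p$ close to $1$.

## 1. Introduction

A *corner* is a triple $(x,y),(x+d,y),(x,y+d)$ with $d\ne0$. Put $N=2^n$, and let $r_\angle(\mathbb F_2^n)$ be the largest size of a corner-free subset of $\mathbb F_2^n\times\mathbb F_2^n$. Logarithms are natural.

**Theorem.** *If $A\subseteq\mathbb F_2^n\times\mathbb F_2^n$ is corner-free and has density $\alpha>0$, then*
$$n\le (4/\alpha)^{160/\alpha}.$$
*Consequently $\alpha\le 160\log\log n/\log n$ for $n\ge3$, and so*
$$r_\angle(\mathbb F_2^n)\ll N^2\,\frac{\log\log\log N}{\log\log N}.$$

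This is the main theorem of Lacey and McClain [LM], with an explicit constant.

### Previous results

Ajtai and Szemerédi [AS] proved that dense subsets of the integer grid contain corners, and Shkredov [S1, S2] obtained the first reasonable bounds. Green [G, Theorem 5.2] simplified Shkredov's argument in $\mathbb F_2^n$, obtaining $\alpha\ll(\log n)^{-1/25}$. Lacey and McClain improved this to the bound above. The strongest bound I know of is
$$\alpha\le\exp(-cn^{1/178}),$$
due to Jaber, Liu, Lovett, Ostuni and Sawhney [JLLOS]. It is far stronger than the Theorem, and its proof uses grid norms, relative sifting and almost-periodicity.

These quantitative proofs all use Shkredov's double iteration. One keeps $A$ inside a container. In [G] this is a product $X\times Y$, and in [LM] and [JLLOS] it is a set $\{(x,y)\in X\times Y:x+y\in D\}$. A counting lemma and an inverse theorem for a box or grid norm give a smaller container on which $A$ is denser. An inner iteration then partitions the space to make the new container pseudorandom.

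### What is new

The contribution is the proof, not the bound. We increment a single quantity, the $L^p\times L^p$ norm $M(A)$, one hyperplane at a time. Each increment takes three steps.

1. The functions attaining $M(A)$ automatically weight $A$ so that it is a spectral expander. This is the second-derivative test, and it replaces the box-norm density increment.
2. If the weights are Fourier-uniform, one Cauchy–Schwarz estimate, used twice, finds a corner.
3. If they are not, concavity of $t^{1/p}$ shows that $M$ increases on passing to a hyperplane. This replaces the uniformization procedure.

There are no containers, diagonal sets, box norms, exceptional sets or inner iterations. Beyond calculus and linear algebra, we use only the Cauchy–Schwarz and Jensen inequalities and Parseval's identity.

### Credit for ideas

The form of the iteration is Meshulam's [M]. The use of Fourier-uniform sides and of the spectrum of the bipartite graph $A$ goes back to Shkredov [S1]. The calculation in Step 1 is the classical proof that hypercontractivity bounds maximal correlation; see Ahlswede and Gács [AG]. Finding a regular piece of a graph by maximizing a functional is in the spirit of Komlós's method of graph functionals; see [KS]. The removal of a uniform weight in Step 2 is related to the densification of Conlon, Fox and Zhao [CFZ]. No result from these papers is assumed.

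## 2. The quantity to be incremented

Let $V$ be a finite vector space over $\mathbb F_2$. Averages, inner products and $L^p$ norms refer to the uniform probability measure. Functions are real-valued, and sets are identified with their indicator functions.

Fix $0<\varepsilon\le1/4$ and put
$$p=1+\varepsilon,\qquad K=\varepsilon^{-2/\varepsilon}\ge\varepsilon^{-8}.$$
For $A\subseteq V\times V$, define
$$M(A)=\max\Big\{\mathbb E_{x,y}\,A(x,y)u(x)v(y)\ :\ u,v\ge0,\ \|u\|_p=\|v\|_p=1\Big\}.$$
The maximum exists by compactness. Taking $u=v=1$ shows that $M(A)$ is at least the density of $A$. Also $M(A)\le1$, since $\|\cdot\|_1\le\|\cdot\|_p$. By homogeneity,
$$\mathbb E_{x,y}\,A(x,y)f(x)g(y)\le M(A)\,\|f\|_p\|g\|_p\qquad\text{for all }f,g\ge0. \tag{1}$$

**Proposition.** *Let $A\subseteq V\times V$ be corner-free, with $M(A)\ge4\varepsilon$ and $|V|\ge K^6$. Then there are a subspace $H\le V$ of codimension one and a corner-free set $A'\subseteq H\times H$ such that*
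$$M(A')\ge M(A)+K^{-19},$$
*where $M(A')$ is computed in $H$.*

**Proof of the Theorem, given the Proposition.** Take $\varepsilon=\alpha/4$, and suppose $n>K^{20}$. We can apply the Proposition $\lceil K^{19}\rceil$ times, because $M$ only increases and the dimension stays above $K^{20}-2K^{19}\ge K^6$. This produces a set with $M>1$, which is impossible. Hence $n\le K^{20}=(4/\alpha)^{160/\alpha}$.

Now let $n\ge3$. If $\alpha\ge4/\log n$, taking logarithms gives
$$\alpha\le\frac{160\log(4/\alpha)}{\log n}\le\frac{160\log\log n}{\log n}.$$
If $\alpha<4/\log n$, the same bound holds because $160\log\log 3>4$. ∎

## 3. Proof of the Proposition

We regard functions on $V\times V$ as matrices. Write $F^*$ for the transpose of $F$, and put
$$(F\circ G)(x,z)=\mathbb E_y\,F(x,y)G(y,z),\qquad \|F\|_{\rm op}=\max_{\|f\|_2=\|g\|_2=1}\big|\mathbb E_{x,y}\,F(x,y)f(x)g(y)\big|.$$
As usual,
$$\langle F\circ G,W\rangle=\langle G,F^*\circ W\rangle,\qquad \|F^*\circ W\|_2\le\|F\|_{\rm op}\|W\|_2. \tag{2}$$
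For a character $\chi:V\to\{\pm1\}$, write $\hat f(\chi)=\mathbb E_x f(x)\chi(x)$.

Let $u,v$ attain the maximum $M=M(A)$, and set
$$\mu=u^p,\qquad \nu=v^p,\qquad \pi(x,y)=A(x,y)u(x)v(y)/M.$$
These three functions are nonnegative and have mean $1$.

### Step 1. The maximizers give an expander

Let $\phi,\psi$ be functions on $V$. For small $|t|$, apply (1) to $u(1+t\phi)$ and $v(1+t\psi)$ to get
$$\mathbb E_{x,y}\,\pi(x,y)(1+t\phi(x))(1+t\psi(y))\le\big(\mathbb E\,\mu(1+t\phi)^p\big)^{1/p}\big(\mathbb E\,\nu(1+t\psi)^p\big)^{1/p}. \tag{3}$$
Equality holds at $t=0$, so the first derivatives agree there:
$$\mathbb E_{x,y}\,\pi(x,y)(\phi(x)+\psi(y))=\mathbb E\,\mu\phi+\mathbb E\,\nu\psi.$$
Since $\phi$ and $\psi$ are arbitrary,
$$\mathbb E_y\,\pi(x,y)=\mu(x),\qquad \mathbb E_x\,\pi(x,y)=\nu(y). \tag{4}$$

If $\mathbb E\,\mu\phi=\mathbb E\,\nu\psi=0$, then (3) reads
$$1+t^2\,\mathbb E_{x,y}\,\pi(x,y)\phi(x)\psi(y)\le1+\frac{p-1}2\,t^2\big(\mathbb E\,\mu\phi^2+\mathbb E\,\nu\psi^2\big)+O(|t|^3).$$
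Comparing the coefficients of $t^2$, for both $\psi$ and $-\psi$, gives
$$\Big|\mathbb E_{x,y}\big(\mu(x)\nu(y)-\pi(x,y)\big)\phi(x)\psi(y)\Big|\le\frac\varepsilon2\big(\mathbb E\,\mu\phi^2+\mathbb E\,\nu\psi^2\big). \tag{5}$$
In fact (5) holds for all $\phi,\psi$. Replacing them by $\phi-\mathbb E\,\mu\phi$ and $\psi-\mathbb E\,\nu\psi$ leaves the left side unchanged, by (4), and does not increase the right side.

To express (5) as an operator bound, put $a=\sqrt\mu$, $b=\sqrt\nu$ and
$$T(x,y)=A(x,y)\big(u(x)v(y)\big)^{1-p/2}/M,\qquad R(x,y)=a(x)b(y)-T(x,y).$$
Then $\mu(x)\nu(y)-\pi(x,y)=R(x,y)a(x)b(y)$, and $R$ vanishes wherever $a(x)b(y)=0$. For unit vectors $f,g\in L^2(V)$, apply (5) with $\phi=f/a$ and $\psi=g/b$, defined to be $0$ where the denominator vanishes. This gives
$$\|R\|_{\rm op}\le\varepsilon. \tag{6}$$

We also need crude pointwise bounds. By (4), $u(x)^{1+\varepsilon}\le u(x)\|v\|_1/M\le u(x)/\varepsilon$. Thus $u\le\varepsilon^{-1/\varepsilon}=\sqrt K$, and likewise $v\le\sqrt K$. Since $1<p<2$ and $1/M\le\sqrt K$, it follows that
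$$\mu,\ \nu,\ T,\ |R|\le K. \tag{7}$$

Finally, let
$$\beta=\mathbb E_{x,y}\,A(x,y)\mu(x)\nu(y)=\mathbb E_{x,y}\big(A(x,y)u(x)v(y)\big)^p.$$
Jensen's inequality gives $\beta\ge M^p\ge4\varepsilon\cdot\varepsilon^\varepsilon$. As $\varepsilon^\varepsilon\ge e^{-1/e}>1/2$, we have
$$2\varepsilon\le\beta\le1. \tag{8}$$

### Step 2. One of $\mu,\nu$ has a large Fourier coefficient

Suppose, for a contradiction, that
$$|\hat\mu(\chi)|,\ |\hat\nu(\chi)|\le K^{-9}\qquad\text{for all }\chi\ne1. \tag{9}$$
Define
$$P(x,z)=A(x,x+z)\,a(x)\,\nu(x+z),\qquad Q(y,z)=A(y+z,y)\,b(y)\,\mu(y+z).$$
By (7), both take values in $[0,K^2]$.

**Claim.** *If $U=F\circ G$ with $\|F\|_\infty\|G\|_\infty\le K^4$, then both $\langle P,U\rangle^2$ and $\langle Q,U\rangle^2$ are at most $\beta\|U\|_2^2+1/K$.*

*Proof.* By Cauchy–Schwarz,
$$\langle P,U\rangle^2\le\Big(\mathbb E_{x,z}\,A(x,x+z)\mu(x)\nu(x+z)\Big)\Big(\mathbb E_{x,z}\,\nu(x+z)U(x,z)^2\Big).$$
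The first factor is $\beta$. For the second, note that
$$U(x,z)^2=\mathbb E_{y,y'}\,\big[F(x,y)F(x,y')\big]\big[G(y,z)G(y',z)\big]$$
is an average of products $f(x)g(z)$ with $\|f\|_2\|g\|_2\le K^8$. For each such product, (9), Cauchy–Schwarz and Parseval give
$$\big|\mathbb E_{x,z}\,(\nu(x+z)-1)f(x)g(z)\big|=\Big|\sum_{\chi\ne1}\hat\nu(\chi)\hat f(\chi)\hat g(\chi)\Big|\le K^{-9}\|f\|_2\|g\|_2\le1/K.$$
So the second factor is at most $\|U\|_2^2+1/K$, which suffices since $\beta\le1$. The proof for $Q$ is the same, with the roles of $\mu$ and $\nu$ exchanged. ∎

We now count corners. Put $W=R\circ Q$, so that
$$\langle P,W\rangle=\mathbb E_{x,y,z}\,a(x)b(y)P(x,z)Q(y,z)-\mathbb E_{x,y,z}\,T(x,y)P(x,z)Q(y,z).$$

For the first term, both $\mathbb E_x\,a(x)P(x,z)$ and $\mathbb E_y\,b(y)Q(y,z)$ equal
$$r(z)=\mathbb E_x\,A(x,x+z)\mu(x)\nu(x+z).$$
The first term is therefore $\mathbb E\,r^2\ge(\mathbb E\,r)^2=\beta^2$.

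A triple $(x,y,z)$ contributes to the second term only if $(x,y)$, $(y+z,y)$ and $(x,x+z)$ all lie in $A$. These are the points $(x,y),(x+d,y),(x,y+d)$ with $d=x+y+z$. Since $A$ is corner-free, this forces $z=x+y$. So the second term is at most $K^5/|V|\le1/K$, and
$$\langle P,W\rangle\ge\beta^2-1/K>0.$$

Let $w=\|W\|_2^2$. The Claim, applied to $U=W=R\circ Q$, gives
$$\beta w+1/K\ge(\beta^2-1/K)^2\ge\beta^4-2/K.$$
By (8), $\beta^4\ge16\varepsilon^4\ge6/K$. Hence
$$w\ge\beta^3/2\ge2\beta\varepsilon^2\ge4\varepsilon^3. \tag{10}$$

The Claim also applies to $U=R^*\circ W$, since $|R|\le K$ and $|W|\le K^3$. Using (2), (6) and (10), we obtain
$$w^2=\langle Q,R^*\circ W\rangle^2\le\beta\|R^*\circ W\|_2^2+1/K\le\beta\varepsilon^2w+1/K\le w^2/2+\varepsilon^8.$$
Thus $w\le\sqrt2\,\varepsilon^4$, contradicting (10). So (9) is false.

### Step 3. A large Fourier coefficient increases $M$

By Step 2, there is a character $\chi\ne1$ such that $s=\hat\mu(\chi)$ and $t=\hat\nu(\chi)$ satisfy $\max(|s|,|t|)>K^{-9}$. Let $H=\ker\chi$, and choose $h\notin H$. On the cosets $H$ and $h+H$, the averages of $u^p$ are $1+s$ and $1-s$, and those of $v^p$ are $1+t$ and $1-t$.

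The four sets
$$A_{ij}=\{(x,y)\in H\times H:(x+ih,\,y+jh)\in A\},\qquad i,j\in\{0,1\},$$
are corner-free. Let $A'$ be one for which $M(A_{ij})$ is largest. Applying (1) in $H$ to each of them gives
$$M=\frac14\sum_{i,j}\mathbb E_{x,y\in H}\,A_{ij}(x,y)\,u(x+ih)\,v(y+jh)\le M(A')\,c(s)\,c(t),$$
where
$$c(s)=\frac{(1+s)^{1/p}+(1-s)^{1/p}}2.$$
In the binomial series for $c$, the odd terms cancel, and $\binom{1/p}{2k}<0$ for all $k\ge1$. Hence, for $|s|\le1$,
$$0<c(s)\le1+\binom{1/p}{2}s^2=1-\frac{\varepsilon s^2}{2p^2}\le1-\frac{\varepsilon s^2}4.$$
It follows that $M\le M(A')(1-\varepsilon K^{-18}/4)$. Since $M\ge4\varepsilon$,
$$M(A')\ge M\big(1+\varepsilon K^{-18}/4\big)\ge M+\varepsilon^2K^{-18}\ge M+K^{-19}.$$
This proves the Proposition, and with it the Theorem. ∎
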